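\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\proof}{\noindent {\it Proof.\/}\ }
\newcommand{\qed}{{\it Q.E.D.\/} \bigskip\par}
\newcommand{\rd}{\partial}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\frakg}{{\mathfrak{g}}}
\newcommand{\frakh}{{\mathfrak{h}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\gtilde}{\tilde{g}}

\begin{document}

\title{Weyl Invariant Residues \\ and \\
Isomonodromic Calogero-Moser Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki proved that the elliptic Calogero-Moser systems, with the
modulus of the torus as time, describe isomonodromic deformations.
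We give a short proof that treats the untwisted, twisted and extended
twisted models of all root systems at once. The Inozemtsev system,
and hence the sixth Painlev\'e equation, is included. The main point
is that each residue of the $L$-matrix is, in a natural gauge, a
constant Weyl invariant matrix that commutes term by term with the
value of the $M$-matrix at the same point. The curvature of the Lax
pair therefore has no pole in the spectral parameter, and its
off-diagonal part vanishes by quasi-periodicity. No addition formula,
heat equation or reduction to rank two is used. The same pole
argument applies to the spin generalization for any simple Lie algebra.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In 1999, Takasaki \cite{takasaki} found isomonodromic interpretations
for a large family of many-body systems. His starting point was
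Manin's form \cite{manin} of the sixth Painlev\'e equation,
\begin{equation}
  (2\pi i)^2 \frac{d^2q}{d\tau^2}
  = \sum_{a=0}^3 \alpha_a \wp'(q+\omega_a).
\end{equation}
Here $\wp$ has the period lattice $\Omega = \bbZ + \tau\bbZ$, and
$(\omega_0,\omega_1,\omega_2,\omega_3)
= (0,\frac12,\frac{1+\tau}{2},\frac{\tau}{2})$.
Throughout this paper {\it a dot stands for $2\pi i\,d/d\tau$}.
Manin's equation is the case $\ell=1$, $g_a^2=-\alpha_a$ of the
non-autonomous system
\begin{equation}
  \dot q = \{q,\calH\}, \qquad \dot p = \{p,\calH\}
  \label{eq:motion}
\end{equation}
with Inozemtsev's Hamiltonian \cite{inozemtsev}
\begin{equation}
  \calH = \frac12\sum_{j=1}^\ell p_j^2
  + g_m^2\sum_{j<k}\bigl(\wp(q_j-q_k)+\wp(q_j+q_k)\bigr)
  + \sum_{j=1}^\ell\sum_{a=0}^3 g_a^2\,\wp(q_j+\omega_a).
  \label{eq:inozemtsev}
\end{equation}
Levin and Olshanetsky \cite{levin-olsh} had described the case of
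four equal $\alpha_a$ as an isomonodromic system on
$E_\tau=\bbC/\Omega$. Takasaki removed this restriction and treated
the other elliptic Calogero-Moser systems as well. We collect his
results in one statement. The Hamiltonians and the matrices are
written out in Sections 2--4.

\begin{theorem}
Consider any of the following models:
\begin{enumerate}
\item the $A_{\ell-1}$ model, with its Lax pair in the vector
representation;
\item the untwisted, twisted and extended twisted models of an
irreducible root system, including (\ref{eq:inozemtsev}) with five
arbitrary constants, with their root type Lax pairs;
\item the spin generalization for a simple Lie algebra, with its Lax
pair in any finite dimensional representation.
\end{enumerate}
Along every solution of the non-autonomous equations of motion,
\begin{equation}
  \dot L(z) + \rd_z M(z) = [L(z),M(z)].
  \label{eq:lax}
\end{equation}
Both matrices have period $1$ in $z$, and
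\begin{equation}
\begin{split}
  L(z+\tau) &= e^{2\pi iQ}L(z)e^{-2\pi iQ}, \\
  M(z+\tau) &= e^{2\pi iQ}\bigl(M(z)+2\pi iL(z)\bigr)e^{-2\pi iQ}
               - 2\pi iP,
\end{split}
  \label{eq:quasi}
\end{equation}
where $Q$ and $P$ are the diagonal matrices that represent $q$ and
$p$. The local and global monodromy matrices of $\rd_zY=L(z)Y$ on
$E_\tau$ are independent of $\tau$.
\end{theorem}

For the models in the second item, the proofs known to us have two
stages. One first establishes the isospectral Lax equation
$\{L,\calH\}=[L,M]$, and then passes to (\ref{eq:lax}) by a heat
equation for the matrix elements. Most of the work is in the first
stage. Takasaki quotes it from Bordner, Corrigan and Sasaki
\cite{bcs1} for the simply laced models. For the Inozemtsev system he
computes nine commutators entry by entry, using twelve functional
identities besides the three of type $A$. The remaining models
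\cite{bst,bs,dhoker-phong} are said to be similar. The universal Lax
operators of \cite{bcs2} reduce the first stage to functional
equations for the root systems $A_2$, $B_2$ and $G_2$. Chalykh
\cite{chalykh} obtains it as the classical limit of a quantum Lax
equation. That equation rests on the commutativity of elliptic Dunkl
operators, which Buchstaber, Felder and Veselov \cite{bfv} proved by
cancelling poles in the particle coordinates. Most recently, Matushko,
Mostovskii and Zotov \cite{mmz1,mmz2} recovered the Inozemtsev case,
in an $R$-matrix-valued form, from associative Yang-Baxter equations
of type $BC$ and the heat equation.

Our proof needs neither stage. We regard the difference of the two
sides of (\ref{eq:lax}) as a function of $z$. Its off-diagonal part
vanishes as soon as it has no pole. In a suitable gauge the residue
$R$ of $L$ at a pole is constant, and the value of $M$ at that point
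has the form
\begin{equation}
  \sum_{\alpha>0}\Phi_\alpha S_\alpha ,
\end{equation}
where $S_\alpha$ is the permutation matrix of a reflection and
$\Phi_\alpha$ is diagonal. The pole is absent if $R$ commutes with
this sum. Now $R$ commutes with $S_\alpha$ because it is Weyl
invariant, and with $\Phi_\alpha$ because it only connects indices at
which $\Phi_\alpha$ has equal entries. Thus no cancellation between
different roots has to be found. The only quadratic identity left is
a product formula in one variable, which identifies the potential.

Several ingredients are borrowed. Reducing a zero-curvature equation
to equations for residues is Schlesinger's classical method. It was
used on the torus by Korotkin and Samtleben \cite{koro-samt}; see also
\cite{levin-olsh,krichever02}. Our treatment of the spin models is an
instance of it. The shape of the Lax pair in Section 3 is that of
\cite{bcs2}, where twisted functions are also built as linear
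combinations of untwisted ones. Weyl invariant residues underlie the
Hitchin description of Hurtubise and Markman \cite{hurt-mark}. The
residues of the Inozemtsev Lax matrix at the half-periods, and their
linear relation to the coupling constants, appear in
\cite{zotov,acl,dom-zot}. Coupling constants attached to the
components of reflection hypertori, which are similar in spirit to our
coupling functions, are used by Etingof and Ma \cite{etingof-ma}.
What we have not found in earlier work is the termwise commutation
argument above, together with the condition (\ref{eq:condition}) that
makes it work at every pole of every model.

Section 2 sets up the pole argument and tries it on the $A_{\ell-1}$
model. Section 3 proves the theorem for root systems, and Section 4
for the spin models. Section 5 records two by-products. The Appendix
translates our notation into that of \cite{takasaki}. We take for
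granted only elementary facts on theta functions, root systems and
simple Lie algebras, and the theorems of Liouville and Frobenius.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lax Equations from Residues --- a Prototype}

\subsection{The functions $x(u,z)$ and $y(u,z)$}

Jacobi's function $\theta_1(u)$ is odd and entire, its zeros are
simple and form $\Omega$, and it satisfies
$\theta_1(u+1)=-\theta_1(u)$ and
$\theta_1(u+\tau)=-e^{-\pi i\tau-2\pi iu}\theta_1(u)$.
As in \cite{takasaki}, put
\begin{equation}
  x(u,z)=\frac{\theta_1(z-u)\theta_1'(0)}{\theta_1(z)\theta_1(u)},
  \qquad y(u,z)=\rd_u x(u,z).
\end{equation}
Then $x(-u,-z)=-x(u,z)$, and for $d=d_1+d_2\tau\in\Omega$,
\begin{equation}
  x(u,z+d)=e^{2\pi id_2u}x(u,z), \qquad
  x(u+d,z)=e^{2\pi id_2z}x(u,z).
  \label{eq:x-quasi}
\end{equation}
In each variable the poles are simple and lie on $\Omega$. The
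residue at $u=0$ is $1$, and
$x=-1/z+\theta_1'(u)/\theta_1(u)+O(z)$ as $z\to0$. Hence $y$ is
holomorphic at $z=0$, with
\begin{equation}
  y(u,0)=(\log\theta_1)''(u)=-\wp(u)+\kappa,
  \label{eq:y0}
\end{equation}
where $\kappa$ depends only on $\tau$. The product $x(u,z)x(-u,z)$ is
even and elliptic in $u$ with principal part $-1/u^2$, so that
\begin{equation}
  x(u,z)y(-u,z)-y(u,z)x(-u,z)
  = -\rd_u\bigl(x(u,z)x(-u,z)\bigr)=\wp'(u).
  \label{eq:force}
\end{equation}

We shall also use the following fact about an entire function $f$:
\begin{equation}
  f(z+1)=f(z),\quad f(z+\tau)=e^{2\pi iu}f(z),\quad u\notin\Omega
  \quad\Longrightarrow\quad f=0 .
  \label{eq:vanish}
\end{equation}
Indeed, its Fourier coefficients obey
$(e^{2\pi im\tau}-e^{2\pi iu})f_m=0$.

\subsection{Shifts of the spectral parameter}

Let $\tau$ range over a disc. Let $Q(\tau)$ be a holomorphic diagonal
matrix, $P=\dot Q$, and let $L$ and $M$ be matrices meromorphic in
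$(z,\tau)$. The operators $\nabla_z=\rd_z-L$ and
$\nabla_\tau=2\pi i\,\rd_\tau+M$ have the curvature
\begin{equation}
  K=[\nabla_z,\nabla_\tau]=\dot L+\rd_zM-[L,M].
\end{equation}
A {\it rational point} is a point $c=c_1+c_2\tau$ with fixed
$c_1,c_2\in\bbQ$. We move it to the origin by the substitution
$Y^c(z)=e^{-2\pi ic_2Q}Y(z+c)$, and accordingly put
\begin{equation}
\begin{split}
  L^c(z) &= e^{-2\pi ic_2Q}L(z+c)e^{2\pi ic_2Q}, \\
  M^c(z) &= e^{-2\pi ic_2Q}\bigl(M(z+c)-2\pi ic_2L(z+c)\bigr)
            e^{2\pi ic_2Q}+2\pi ic_2P .
\end{split}
  \label{eq:shift}
\end{equation}
By the chain rule, the operators of this new pair satisfy
\begin{equation}
  \nabla_z^cY^c=(\nabla_zY)^c, \qquad
  \nabla_\tau^cY^c=\bigl((\nabla_\tau+2\pi ic_2\nabla_z)Y\bigr)^c
  \label{eq:intertwine}
\end{equation}
for every $Y$. Its curvature is therefore
\begin{equation}
  K^c(z)=e^{-2\pi ic_2Q}K(z+c)e^{2\pi ic_2Q}.
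  \label{eq:K-shift}
\end{equation}
For all our Lax pairs the shift is given by one rule.

\begin{lemma}\label{lem:shift}
Let $D$ be diagonal and independent of $z$. Suppose that $L-P$ and
$M-D$ are sums of corresponding terms
\[
  n f(u,nz)E \quad\mbox{and}\quad (\rd_uf)(u,nz)E,
\]
where $n$ is a non-zero integer and $[Q,E]=nuE$. Then $L^c-P$ and
$M^c-D$ are the same sums with each $f(u,w)$ replaced by
$e^{-2\pi inc_2u}f(u,w+nc)$.
\end{lemma}

\proof
The conjugation in (\ref{eq:shift}) fixes $P$ and $D$, and multiplies
$E$ by $e^{-2\pi inc_2u}$. The two multiples of $P$ in $M^c$ cancel,
and
$e^{-2\pi inc_2u}(\rd_uf-2\pi inc_2f)=\rd_u(e^{-2\pi inc_2u}f)$. \qed

\subsection{Residues and monodromy}

We call the pair $(L,M)$ {\it admissible} if it has the following
properties.
\begin{enumerate}
\item $(L^c,M^c)=(L,M)$ for $c\in\Omega$. For $c=1$ this is
periodicity, and for $c=\tau$ it is (\ref{eq:quasi}).
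\item The poles of $L$ and $M$ lie at finitely many rational points
modulo $\Omega$. For every rational point $c$ there is a matrix
$R_c(\tau)$ such that $L^c(z)-R_c/z$ and $M^c(z)$ are holomorphic at
$z=0$.
\end{enumerate}

\begin{proposition}\label{prop:residue}
Suppose that $(L,M)$ is admissible and that
\begin{equation}
  \dot R_c=[R_c,M^c(0)]
  \label{eq:residue}
\end{equation}
for every rational point $c$. Then $K_{jk}=0$ whenever
$Q_{jj}-Q_{kk}\notin\Omega$.
\end{proposition}

\proof
The principal part of $K^c$ at $z=0$ is
$(\dot R_c-[R_c,M^c(0)])/z=0$. By (\ref{eq:K-shift}), $K$ has no pole
at $c$, so $K$ is entire in $z$. For $c\in\Omega$ we have $K^c=K$.
Thus (\ref{eq:K-shift}) shows that $K_{jk}$ satisfies the hypotheses
of (\ref{eq:vanish}) with $u=Q_{jj}-Q_{kk}$. \qed

In the applications, $L$ and $M$ are evaluated on a solution of the
equations of motion that avoids the poles of the potential. After
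these equations are substituted, $K$ is a meromorphic function of $z$,
$\tau$ and the point of the phase space. Any regular point can serve
as an initial value. It is therefore enough to prove $K=0$ {\it for
generic $q$}, and we shall do so without further comment.

\begin{proposition}\label{prop:monodromy}
If $(L,M)$ is admissible and $K=0$, then $\rd_zY=LY$ has a fundamental
solution whose monodromy matrices do not depend on $\tau$. This holds
for the local monodromy at each pole, and for the matrices
$\Gamma_\alpha$ and $\Gamma_\beta$ defined by
\begin{equation}
  Y(z+1)=Y(z)\Gamma_\alpha, \qquad
  Y(z+\tau)=e^{2\pi iQ}Y(z)\Gamma_\beta .
\end{equation}
\end{proposition}

\proof
In the real coordinates of $z$ with respect to $1$ and $\tau$, the
complement of the poles is the product of a fixed punctured plane and
the disc. By the Frobenius theorem, $\nabla_zY=\nabla_\tau Y=0$ has an
invertible solution $Y$ on its universal cover. Every other solution
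is $Y\Gamma$ with $\Gamma$ independent of both $z$ and $\tau$. The
continuation of $Y$ around a pole is such a solution. By
(\ref{eq:intertwine}), so is $Y^c$ for $c=1$ and $c=\tau$. \qed

To prove the theorem, it now suffices to check for each model that
the pair is admissible and that $K=0$.

\subsection{The $A_{\ell-1}$ model}

This model is contained in the next section, but it shows the
mechanism in its simplest form. The Hamiltonian is
$\calH=\frac12\sum_jp_j^2+\frac{g^2}{2}\sum_{j\ne k}\wp(q_j-q_k)$.
With $Q=\diag(q_j)$, $P=\diag(p_j)$ and matrix units $E_{jk}$,
Krichever's Lax pair \cite{krichever80} reads
\begin{equation}
\begin{split}
  L &= P+ig\sum_{j\ne k}x(q_j-q_k,z)E_{jk}, \\
  M &= ig\sum_{j\ne k}\bigl(\wp(q_j-q_k)E_{jj}
       +y(q_j-q_k,z)E_{jk}\bigr).
\end{split}
\end{equation}
It is admissible by Lemma \ref{lem:shift} and (\ref{eq:x-quasi}).
Modulo $\Omega$ the only non-zero residue is the constant matrix
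$R_0=ig(1-J)$, where all entries of $J$ are $1$. By (\ref{eq:y0}),
every row and every column of $M(0)$ has the sum $ig(\ell-1)\kappa$.
Hence $M(0)$ commutes with $J$, and $K$ is diagonal by Proposition
\ref{prop:residue}. Finally, (\ref{eq:force}) gives
$K_{jj}=\dot p_j+g^2\sum_{k\ne j}\wp'(q_j-q_k)=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Models Associated with Root Systems}

\subsection{Coupling functions}

To handle the twisted and untwisted models together, we describe the
entries of $L$ by their residues. Let $T\simeq(\bbQ/\bbZ)^2$ be the
group of rational points modulo $\Omega$. A {\it coupling function}
is a function $\gamma:T\to\bbC$ with finite support, independent of
$\tau$. We write $\gamma^c(c')=\gamma(c'+c)$, and call $c$ a
{\it period} of $\gamma$ if $\gamma^c=\gamma$. Put
\begin{equation}
  x_\gamma(u,z)=\sum_{c\in T}\gamma(c)e^{2\pi ic_2u}x(u,z-c),
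  \qquad y_\gamma=\rd_ux_\gamma .
\end{equation}
By (\ref{eq:x-quasi}), the terms do not depend on the representatives
$c$. From the definition,
\begin{equation}
  e^{-2\pi ic_2u}x_\gamma(u,z+c)=x_{\gamma^c}(u,z), \qquad
  x_\gamma(u,z)=-\frac{\gamma(0)}{z}+O(1)\quad(z\to0).
  \label{eq:xg-z}
\end{equation}
In particular, $y_\gamma$ is holomorphic at $z=0$.

The potential is determined by the Fourier transform of $\gamma$. For
$d\in\Omega$, put
\begin{equation}
  \chi_d(c)=e^{2\pi i(c_2d_1-c_1d_2)}, \qquad
  \hat\gamma(d)=\sum_{c\in T}\chi_d(c)\gamma(c).
\end{equation}
Choose a sublattice $\Omega'\subset\Omega$ of finite index such that
$\chi_d\gamma=\gamma$ for all $d\in\Omega'$, and let
\begin{equation}
  V_\gamma(u)=\sum_{d\in\Omega/\Omega'}
  \hat\gamma(d)^2\,\wp(u-d\mid\Omega').
\end{equation}
Another choice of $\Omega'$ gives the same principal parts, and so
only adds a constant.

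\begin{lemma}\label{lem:product}
Suppose that $2c$ is a period of $\gamma$ whenever $\gamma(c)\ne0$.
Then $\gamma$ is even, $x_\gamma(-u,-z)=-x_\gamma(u,z)$, and
$x_\gamma(u,z)x_\gamma(-u,z)+V_\gamma(u)$ is independent of $u$.
\end{lemma}

\proof
If $\gamma(c)\ne0$, then $\gamma(-c)=\gamma(-c+2c)=\gamma(c)$. So
$\gamma$ is even, and $x_\gamma$ is odd because $x$ is. By
(\ref{eq:x-quasi}),
\begin{equation}
  x_\gamma(u+d,z)=e^{2\pi id_2z}x_{\chi_d\gamma}(u,z)
  \qquad(d\in\Omega).
  \label{eq:xg-u}
\end{equation}
Hence $f(u)=x_\gamma(u,z)x_\gamma(-u,z)$ satisfies
$f(u+d)=x_{\chi_d\gamma}(u,z)\,x_{\chi_{-d}\gamma}(-u,z)$ and is
$\Omega'$-periodic. The two factors have at most simple poles at
$u=0$, with residues $\hat\gamma(d)$ and $-\hat\gamma(d)$. If
$\hat\gamma(d)=0$, both are regular. If not, the relation
$\hat\gamma(d)=\chi_d(2c)\hat\gamma(d)$, valid for $c$ in the support
of $\gamma$, gives $\chi_d\gamma=\chi_{-d}\gamma$, so $f(u+d)$ is even
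in $u$. In both cases $f(u+d)=-\hat\gamma(d)^2/u^2+O(1)$. Thus
$f+V_\gamma$ is elliptic and has no pole. \qed

Note from (\ref{eq:xg-u}) that $x_\gamma$ has poles in $u$ only where
$V_\gamma$ does.

\subsection{Hamiltonian and Lax pair}

Let $\Delta\subset\bbR^\ell$ be a reduced root system with Weyl group
$W$, positive roots $\Delta_+$, coroots
$\alpha^\vee=2\alpha/(\alpha\cdot\alpha)$ and reflections
$s_\alpha\mu=\mu-(\alpha^\vee\cdot\mu)\alpha$. (The $BC_\ell$ models
will come from $\Delta=C_\ell$.) We attach to the roots coupling
functions $\gamma_\alpha$, with $\gamma_{w\alpha}=\gamma_\alpha$ for
$w\in W$, such that for all $\alpha,\beta\in\Delta$ and $c\in T$,
\begin{equation}
  \gamma_\beta(c)\ne0 \quad\Longrightarrow\quad
  (\alpha^\vee\cdot\beta)\,c \ \mbox{ is a period of }\gamma_\alpha .
  \label{eq:condition}
\end{equation}
The case $\beta=\alpha$ is the hypothesis of Lemma \ref{lem:product}.
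Write $x_\alpha$, $y_\alpha$ and $V_\alpha$ for the functions that
belong to $\gamma_\alpha$. The Hamiltonian and the equations of motion
(\ref{eq:motion}) are
\begin{equation}
  \calH=\frac12\,p\cdot p
  -\sum_{\alpha\in\Delta}
   \frac{V_\alpha(\alpha\cdot q)}{\alpha\cdot\alpha},
  \qquad \dot q=p, \qquad
  \dot p=\sum_{\alpha\in\Delta_+}V_\alpha'(\alpha\cdot q)\,\alpha^\vee .
  \label{eq:H-root}
\end{equation}

Let $\Lambda$ be any $W$-orbit of weights, so that
$\alpha^\vee\cdot\mu\in\bbZ$ for $\mu\in\Lambda$. Orbits of roots give
the root type Lax pairs. Our matrices are indexed by $\Lambda$, with
$Q=\diag(\mu\cdot q)$ and $P=\diag(\mu\cdot p)$. In sums over $\alpha$
and $\mu$ we abbreviate $n=\alpha^\vee\cdot\mu$. The Lax pair is
\begin{equation}
\begin{split}
  L(z) &= P+\sum_{\alpha\in\Delta_+}\ \sum_{\mu\in\Lambda,\ n\ne0}
     n\,x_\alpha(\alpha\cdot q,nz)\,E_{\mu,s_\alpha\mu}, \\
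  M(z) &= \sum_{\alpha\in\Delta_+}\ \sum_{\mu\in\Lambda}
     y_\alpha(\alpha\cdot q,nz)\,E_{\mu,s_\alpha\mu}.
\end{split}
  \label{eq:pair}
\end{equation}
The terms with $n=0$ form the diagonal of $M$, which is independent of
$z$. Each off-diagonal entry contains at most one term. Since
$x_\alpha$ is odd, no term changes under $\alpha\to-\alpha$.

\subsection{Isomonodromic system}

\begin{proposition}\label{prop:main}
Along every solution of (\ref{eq:H-root}), the pair (\ref{eq:pair}) is
admissible and satisfies the Lax equation (\ref{eq:lax}).
\end{proposition}

\proof
{\it Admissibility.} We have
$[Q,E_{\mu,s_\alpha\mu}]=n(\alpha\cdot q)E_{\mu,s_\alpha\mu}$. By
Lemma \ref{lem:shift} and (\ref{eq:xg-z}), the pair $(L^c,M^c)$ is
obtained from (\ref{eq:pair}) by replacing $\gamma_\alpha$ with
$\gamma_\alpha^{nc}$ in the term $(\alpha,\mu)$. For $c\in\Omega$
nothing changes. For every $c$, the matrix $M^c$ is holomorphic at
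$z=0$, and $L^c$ has at most a simple pole there, with the constant
residue
\begin{equation}
  R_c=-\frac12\sum_{\alpha\in\Delta}\ \sum_{\mu\in\Lambda,\ n\ne0}
  \gamma_\alpha(nc)\,E_{\mu,s_\alpha\mu}.
  \label{eq:Rc}
\end{equation}

{\it Off-diagonal part.} Let $S_\alpha=\sum_\mu E_{\mu,s_\alpha\mu}$
be the permutation matrix of $s_\alpha$. Then
\begin{equation}
  M^c(0)=\sum_{\alpha\in\Delta_+}\Phi_\alpha S_\alpha ,
\end{equation}
where $\Phi_\alpha$ is the diagonal matrix whose entry at $\mu$ is
$y_\gamma(\alpha\cdot q,0)$ with
$\gamma=\gamma_\alpha^{(\alpha^\vee\cdot\mu)c}$. Conjugation by the
permutation matrix of $w\in W$ sends the term $(\alpha,\mu)$ of
(\ref{eq:Rc}) to the term $(w\alpha,w\mu)$. So $R_c$ commutes with
every $S_\alpha$.

Suppose next that $(R_c)_{\mu\nu}\ne0$. Then $\mu-\nu=m\beta$ for a
root $\beta$ and an integer $m$ with $\gamma_\beta(mc)\ne0$. By
(\ref{eq:condition}),
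\[
  (\alpha^\vee\cdot\mu)c-(\alpha^\vee\cdot\nu)c
  =(\alpha^\vee\cdot\beta)\,mc
\]
is a period of $\gamma_\alpha$. The entries of $\Phi_\alpha$ at $\mu$
and $\nu$ are therefore equal. So $R_c$ commutes with every
$\Phi_\alpha$ too. Both sides of (\ref{eq:residue}) are thus zero, and
$K$ is diagonal by Proposition \ref{prop:residue}.

{\it Diagonal part.} Let $\nu=s_\alpha\mu\ne\mu$ and
$u=\alpha\cdot q$. Since $x_\alpha$ is odd, we have
$L_{\nu\mu}=n\,x_\alpha(-u,nz)$ and $M_{\nu\mu}=y_\alpha(-u,nz)$.
Lemma \ref{lem:product} gives
\[
  L_{\mu\nu}M_{\nu\mu}-M_{\mu\nu}L_{\nu\mu}
  =-n\,\rd_u\bigl(x_\alpha(u,nz)x_\alpha(-u,nz)\bigr)
  =n\,V_\alpha'(u).
\]
Hence
$K_{\mu\mu}=\mu\cdot\bigl(\dot p
-\sum_{\alpha\in\Delta_+}V_\alpha'(\alpha\cdot q)\alpha^\vee\bigr)=0$.
\qed

It remains to name the coupling functions of the individual models.

\subsection{Untwisted and twisted models}

Let $\Delta$ be irreducible, and let $k\in\{1,2,3\}$ be the ratio of
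the squared lengths of its long and short roots. Choose finite
subgroups $T_s$ and $T_l$ of $T$ with
\begin{equation}
  kT_l\subset T_s\subset T_l .
\end{equation}
Let $T_\alpha$ be $T_s$ for short roots and $T_l$ for long roots. Let
$\gamma_\alpha$ be equal to $\lambda_\alpha/|T_\alpha|$ on $T_\alpha$
and to zero elsewhere, where $\lambda_\alpha$ is an arbitrary constant
for each root length. Condition (\ref{eq:condition}) holds because
$\alpha^\vee\cdot\beta=k\,\beta^\vee\cdot\alpha\in k\bbZ$ when
$\alpha$ is short and $\beta$ is long, while
$T_\beta\subset T_\alpha$ in all other cases. The transform
$\hat\gamma_\alpha$ equals $\lambda_\alpha$ on the lattice
$\Omega_\alpha=\{d\in\Omega\mid\chi_d=1\mbox{ on }T_\alpha\}$ and
vanishes off it. Therefore
\begin{equation}
  V_\alpha(u)=\lambda_\alpha^2\,\wp(u\mid\Omega_\alpha).
\end{equation}

\begin{itemize}
\item $T_s=T_l=0$ gives all the untwisted models of reduced root
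systems, simply laced or not.
\item $T_s=0$, $T_l=\langle\tau/k\rangle$ gives the twisted models of
$B_\ell$, $C_\ell$, $F_4$ and $G_2$, with the periods $(1,\tau)$ for
short roots and $(k,\tau)$ for long roots.
\item $T_s=\langle1/k\rangle$, $T_l=\langle1/k,\tau/k\rangle$, used
with the rescaled root system $k\Delta$, gives the twisted models in
their other usual normalization. As functions of $\alpha\cdot q$,
$\alpha\in\Delta$, the potentials then have the periods $(1/k,\tau)$
for short roots and $(1,\tau)$ for long roots.
\end{itemize}

\subsection{$BC_\ell$ models and the Inozemtsev system}
\label{sec:BC}

The $BC_\ell$ root system consists of the orbits
\[
  \Delta_l=\{\pm2e_j\}, \qquad
  \Delta_m=\{\pm e_j\pm e_k\mid j\ne k\}, \qquad
  \Delta_s=\{\pm e_j\}.
\]
Take $\Delta=\Delta_l\cup\Delta_m$, which is of type $C_\ell$. Any of
the three orbits can serve as $\Lambda$, and $\Lambda=\Delta_s$ gives
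matrices of size $2\ell$.

For $\alpha\in\Delta_m$, let $\gamma_\alpha$ be equal to $ig_m$ at $0$
and to zero elsewhere. For $\alpha\in\Delta_l$, let
$\gamma_\alpha=\gamma$ be {\it any} function supported on
$\{\omega_0,\ldots,\omega_3\}$. Condition (\ref{eq:condition}) holds
because $\alpha^\vee\cdot\beta$ is even whenever $\beta\in\Delta_l$.
With $\Omega'=2\Omega$ we get
$V_\gamma(2q_j)=\frac14\sum_a\hat\gamma(2\omega_a)^2\wp(q_j+\omega_a)$.
Thus (\ref{eq:H-root}) is the Hamiltonian (\ref{eq:inozemtsev}) with
\begin{equation}
  g_a^2=-\frac18\,\hat\gamma(2\omega_a)^2 .
  \label{eq:ga}
\end{equation}
The Fourier transform on a group of order four is invertible, so all
values of $g_0,\ldots,g_3$ occur. When the periods for $\Delta_m$ are
normalized to $(1,\tau)$, the untwisted and twisted $BC_\ell$ models
and the extended twisted $B_\ell$, $C_\ell$ and $BC_\ell$ models are
all of this form. This completes the second item of the theorem.

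%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Models with Spin}

\subsection{Equations of motion}

Let $\frakg$ be a complex simple Lie algebra with its Killing form
$B$. We also allow $gl(\ell)$ with the trace form, which gives the
$sl(\ell)$ model in the coordinates $q_1,\ldots,q_\ell$. Fix a Cartan
subalgebra $\frakh$ and root vectors with $B(e_\alpha,e_{-\alpha})=1$.
Then $h_\alpha=[e_\alpha,e_{-\alpha}]$ satisfies
$B(h_\alpha,h)=\alpha(h)$ for $h\in\frakh$.

The dynamical variables are canonically conjugate $q,p\in\frakh$ and a
spin $F\in\frakg$ with $\{B(F,\xi),B(F,\eta)\}=B(F,[\xi,\eta])$. With
$F_\alpha=B(F,e_\alpha)$, the Hamiltonian is
\begin{equation}
  \calH=\frac12B(p,p)
  -\frac12\sum_{\alpha\in\Delta}\wp(\alpha(q))F_{-\alpha}F_\alpha .
\end{equation}
Its gradient in $F$ is $-A$, where
$A=\sum_\alpha\wp(\alpha(q))F_{-\alpha}e_\alpha$. Hamilton's equations
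are therefore
\begin{equation}
  \dot q=p, \qquad
  \dot p=\frac12\sum_{\alpha\in\Delta}
     \wp'(\alpha(q))F_{-\alpha}F_\alpha h_\alpha, \qquad
  \dot F=[F,A].
  \label{eq:spin-motion}
\end{equation}
The $\frakh$-component of $[F,A]$ vanishes, as the terms for $\alpha$
and $-\alpha$ cancel. So the $\frakh$-component of $F$ is conserved.
The model is defined by the constraint that it is zero, that is,
$F=\sum_\alpha F_{-\alpha}e_\alpha$.

\subsection{Isomonodromic system}

The Lax pair of \cite{takasaki} is the image of
\begin{equation}
  L=p-\sum_{\alpha\in\Delta}x(\alpha(q),z)F_{-\alpha}e_\alpha, \qquad
  M=-\sum_{\alpha\in\Delta}y(\alpha(q),z)F_{-\alpha}e_\alpha
  \label{eq:spin-pair}
\end{equation}
in a finite dimensional representation with a basis of weight vectors.
The matrices $Q$ and $P$ are the images of $q$ and $p$.

\begin{proposition}
Along every solution of (\ref{eq:spin-motion}) that obeys the
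constraint, the pair (\ref{eq:spin-pair}) is admissible and satisfies
the Lax equation (\ref{eq:lax}).
\end{proposition}

\proof
Admissibility follows from Lemma \ref{lem:shift} with $n=1$ and
(\ref{eq:x-quasi}). Modulo $\Omega$ the only non-zero residue is
$R_0=F$, and $M(0)=A-\kappa F$ by (\ref{eq:y0}). Hence
(\ref{eq:residue}) is the equation $\dot F=[F,A]$. The curvature $K$
is an element of $\frakg$. Proposition \ref{prop:residue}, applied in
the adjoint representation, gives $[K,\frakh]\subset\frakh$, so
$K\in\frakh$. Taking the $\frakh$-component in the definition of $K$,
we find
\[
  K=\dot p-\sum_{\alpha\in\Delta}
  x(\alpha(q),z)\,y(-\alpha(q),z)F_{-\alpha}F_\alpha h_\alpha .
\]
Averaging the terms for $\alpha$ and $-\alpha$ and using
(\ref{eq:force}) turns the sum into the expression for $\dot p$ in
(\ref{eq:spin-motion}). Thus $K=0$ in $\frakg$, and so in every
representation. \qed

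Together with Proposition \ref{prop:monodromy}, this finishes the
proof of the theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

In all the models, the Lax equation amounts to Newton's equation on
the diagonal and the residue equation (\ref{eq:residue}). For the spin
models the residue equation is the equation of motion of the spin. For
the spinless models it holds by Weyl symmetry and the condition
(\ref{eq:condition}) on Cartan integers.

The two stages of the earlier proofs now come out as consequences.
Apply Proposition \ref{prop:residue} to the $2\times2$ pair
$L=x_\gamma(u,z)E_{12}$, $M=y_\gamma(u,z)E_{12}$ with constant
$Q=\diag(u,0)$. Both sides of (\ref{eq:residue}) vanish, and
$K_{12}=0$ is the heat equation
\begin{equation}
  2\pi i\,\rd_\tau x_\gamma+\rd_u\rd_zx_\gamma=0 .
\end{equation}
It shows that the derivative of $L$ with respect to its explicit
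$\tau$-dependence cancels $\rd_zM$ in (\ref{eq:lax}). What remains is
the isospectral Lax equation $\{L,\calH\}=[L,M]$ for each of the
models above. We have not considered the quantum and
$R$-matrix-valued Lax pairs of \cite{chalykh,mmz1,mmz2}, which lie
outside Takasaki's theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Comparison with Takasaki's Formulae}

We check that (\ref{eq:pair}) gives the root type Lax pairs displayed
in \cite{takasaki}. The matrices $L$ agree exactly. The matrices $M$
agree up to a scalar matrix independent of $z$, which affects neither
$K$ nor admissibility. Subtracting the scalar
$\sum_{\alpha\in\Delta_+}y_\alpha(\alpha\cdot q,0)$ from $M$ turns its
diagonal entries into
\begin{equation}
  D_\mu=-\sum_{\alpha\in\Delta,\ \alpha\cdot\mu>0}
  y_\alpha(\alpha\cdot q,0).
  \label{eq:D}
\end{equation}
Additive constants in $y_\alpha(u,0)$ contribute only a further
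scalar, because $\Lambda$ is a single orbit.

\subsection{Simply laced models}

Take $\alpha\cdot\alpha=2$, $\Lambda=\Delta$ and $x_\alpha=igx$. In
each off-diagonal term choose the sign of $\alpha$ so that $n>0$.
Either $n=1$ and $\mu-s_\alpha\mu=\alpha$, or $n=2$ and $\mu=\alpha$.
The entries of $L$ are $igx(\alpha\cdot q,z)$ and
$2igx(\alpha\cdot q,2z)$, and those of $M$ are $igy(\alpha\cdot q,z)$
and $igy(\alpha\cdot q,2z)$. These are the matrices $X_1,X_2$ and
$Y_1,Y_2$ of \cite[Section 3.1]{takasaki}. By (\ref{eq:y0}), the
diagonal (\ref{eq:D}) is
$ig\wp(\mu\cdot q)+ig\sum_{\alpha\cdot\mu=1}\wp(\alpha\cdot q)$ up to
a constant, as it is there.

\subsection{$BC_\ell$ models}

Take $\Lambda=\Delta_s$ in Section \ref{sec:BC}. The roots in
$\Delta_m$ give the matrices $X_1$ and $Y_1$ of
\cite[Section 3.3]{takasaki}. The remaining off-diagonal entries
there are built from $x$ and
\[
  x^{(2)}(u,z)=\tfrac12\,x(\tfrac u2,z\mid\tfrac\tau2), \qquad
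  x^{(1/2)}(u,z)=2\,x(2u,z\mid2\tau).
\]
Namely, $L_{\mu,-\mu}$ is the linear combination of the four functions
in the following table, evaluated at $u=2\mu\cdot q$, and
$M_{\mu,-\mu}$ is its $u$-derivative.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
  \mbox{coefficient} & \mbox{function} & \gamma(\omega_a)
    & \hat\gamma(2\omega_a) & -y_\gamma(u,0) \\ \hline
  ig_{l1} & x(u,z) & (1,0,0,0) & (1,1,1,1) & \wp(u) \\
  ig_{l2} & x^{(2)}(u,z) & (\frac12,0,0,\frac12) & (1,0,0,1)
    & \wp(u\mid2,\tau) \\
  ig_{s1} & 2x(\frac u2,2z) & (1,1,1,1) & (4,0,0,0)
    & \wp(\frac u2) \\
  ig_{s2} & 2x^{(1/2)}(\frac u2,2z) & (2,2,0,0) & (4,4,0,0)
    & \wp(\frac u2\mid\frac12,\tau)
\end{array}
\]
By (\ref{eq:x-quasi}), each function has the same multipliers, poles
and residues in $z$ as $x_\gamma$, with $\gamma$ as in the third
column. It therefore equals $x_\gamma$ by (\ref{eq:vanish}). The last
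column holds up to constants and follows from (\ref{eq:y0}) by
rescaling. Inserted in (\ref{eq:D}), it gives the diagonal matrix $D$
of \cite{takasaki}.

Finally, the fourth column and (\ref{eq:ga}) give
\begin{equation}
\begin{aligned}
  8g_0^2&=(g_{l1}+g_{l2}+4g_{s1}+4g_{s2})^2, \qquad &
  8g_1^2&=(g_{l1}+4g_{s2})^2, \\
  8g_2^2&=g_{l1}^2, &
  8g_3^2&=(g_{l1}+g_{l2})^2 .
\end{aligned}
  \label{eq:squares}
\end{equation}
The one-body potential of \cite{takasaki} is
\[
  \tfrac12g_{l1}^2\wp(2q_j)
  +\tfrac12\gtilde_{l2}^2\wp(2q_j\mid2,\tau)
  +2\gtilde_{s1}^2\wp(q_j)
  +2\gtilde_{s2}^2\wp(q_j\mid\tfrac12,\tau),
\]
with the renormalized constants
\begin{gather*}
  \gtilde_{l2}^2=g_{l2}^2+2g_{l1}g_{l2}, \qquad
  \gtilde_{s2}^2=g_{s2}^2+\tfrac12g_{s2}g_{l1}, \\
  \gtilde_{s1}^2=g_{s1}^2+2g_{s1}g_{s2}
   +\tfrac12(g_{s1}g_{l1}+g_{s1}g_{l2}+g_{s2}g_{l2}).
\end{gather*}
Its poles are double poles without residue at
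$\omega_0,\ldots,\omega_3$, with the respective coefficients
\[
  \tfrac18(g_{l1}^2+\gtilde_{l2}^2)+2(\gtilde_{s1}^2+\gtilde_{s2}^2),
  \quad \tfrac18g_{l1}^2+2\gtilde_{s2}^2,
  \quad \tfrac18g_{l1}^2,
  \quad \tfrac18(g_{l1}^2+\gtilde_{l2}^2).
\]
These are the numbers $g_a^2$ of (\ref{eq:squares}) with the squares
expanded, so the two Hamiltonians differ by a function of $\tau$
alone. The untwisted $BC_\ell$ model of \cite[Section 3.2]{takasaki}
is the case $g_{l2}=g_{s2}=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
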